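\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gs}{G^{\star}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\KL}{\mathrm{KL}}

\title{Optimal Query Bounds for Stochastic Feedback Vertex Set\\ and Other Deletion Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic vertex deletion problem, each edge of a known $n$-vertex graph is realized independently with probability at least $p$. An algorithm queries a set of edges fixed in advance, and must then delete few vertices so that the realized graph is certain to have a prescribed property. For vertex cover, a $(1+\eps)$-approximation with $O(n/(\eps^5p))$ queries was obtained recently (van den Brand et al., 2026). We determine the query complexity of feedback vertex set, planarization, and deletion to any proper minor-closed class containing the edgeless graphs. In each case, $O(n/(\eps^2p)+n/\eps^4)$ queries give a $(1+\eps)$-approximation, and the dependence on $n$ and $p$ is optimal. The upper bound holds for every hereditary class with linearly many edges. For odd cycle transversal, multiway cut and multicut, we obtain a linear number of queries against the optimum at slightly larger edge probabilities. In contrast, deletion to $3$-colorable graphs needs $n^{2-o(1)}$ queries even for ratio $n$. Our main tool is a container theorem for arbitrary random vertex sets, whose information cost is proportional to the number of deleted vertices.
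\end{abstract}

\section{Introduction}

An instance of \emph{stochastic vertex deletion} consists of a base graph $G=(V,E)$ on $n$ vertices, a probability $p_e\ge p>0$ for each edge, and a family $\cF$ of target graphs. Each edge $e$ appears in the realized graph $\Gs$ independently with probability $p_e$, and a query to $e$ tells us whether it did. After one round of queries, the algorithm must output a set $S$ with $\Gs-S\in\cF$. We want few queries, and we want $\E|S|$ to be close to $\opt$, the expected size of a smallest such set. Taking $\cF$ to be the edgeless graphs, the forests, the planar graphs or the bipartite graphs gives vertex cover, feedback vertex set, planarization or odd cycle transversal.

This query model has been studied for minimum spanning trees and shortest paths~\cite{GV06,Von07}, and most intensively for matching. Work on stochastic matching began with Blum et al.~\cite{BDH15}, and $(1-\eps)$-approximations with linearly many queries are now known; see~\cite{ABGR25,WSM26} and the references there.

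Among deletion problems, attention has centered on vertex cover. Behnezhad, Blum and Derakhshan~\cite{BBD22} achieved ratio $2+\eps$ with $O_\eps(n/p)$ queries, and proved that every constant ratio requires $\Omega(n/p)$. Derakhshan, Durvasula and Haghtalab~\cite{DDH23} improved the ratio to $3/2+\eps$. Derakhshan, Saneian and Xun~\cite{DSX25} reached $1+\eps$ with a superlinear number of queries, and van den Brand et al.~\cite{BGP26} then reached it with $O(n/(\eps^5p))$. The last three results allow unlimited computation, as do ours.

Van den Brand et al.\ point to other fundamental graph problems as a direction for further work. Feedback vertex set already raises a new difficulty. An obstruction to a vertex cover is a single edge, whereas a cycle can be arbitrarily long, so whether an edge is worth querying depends on the realization far away from it. We know of no previous $(1+\eps)$-approximation with a subquadratic number of queries for this problem, for planarization, or for odd cycle transversal. Which deletion problems can be solved almost optimally with linearly many queries?

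\subsection{Our Results}

We show that every deletion problem with a sparse hereditary target can be.

\begin{theorem}\label{thm:main}
Let $\cF$ be closed under deleting vertices, and suppose that its members have at most $dn$ edges, where $d\ge1$. For every $\eps\in(0,1)$, a deterministic non-adaptive algorithm achieves ratio $1+\eps$ with
\[
O\Big(\frac{dn}{\eps^2p}+\frac{n}{\eps^4}\Big)
\]
queries.
\end{theorem}

The theorem covers feedback vertex set, planarization, deletion to bounded treewidth, degree or degeneracy, and deletion to any proper minor-closed class. For vertex cover, it improves the dependence on $\eps$ in~\cite{BGP26}. With an extra factor of $\log n$, and with probabilities in $[p,1-p]$, it extends to dense targets such as cographs and interval graphs (Corollary~\ref{cor:factorial}).

Our second result concerns cut problems, where a solution can leave quadratically many edges. Let $\opt_\delta$ be the expected optimum when each $p_e$ is raised to $\min\{1,(1+\delta)p_e\}$.

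\begin{theorem}\label{thm:cuts}
Let $\eps,\delta\in(0,1)$. For odd cycle transversal, and for vertex multiway cut and vertex multicut with deletable terminals, a deterministic non-adaptive algorithm with $O(n/(\eps^4\delta^2p))$ queries outputs a solution of expected size at most $(1+\eps)\opt_\delta$.
\end{theorem}

This benchmark is weaker than $\opt$, and we do not prove the statement for $\delta=0$. The theorem does give a true $(1+O(\eps))$-approximation with $O_\eps(n\log^2n/p)$ queries for most values of $p$ (Remark~\ref{rem:most}).

Finally, the bound $n/p$ cannot be improved, and some restriction on the target is necessary.

\begin{theorem}\label{thm:lower}
Let all edges have the same probability $p$. Each of the following holds for infinitely many $n$.
\begin{enumerate}
\item[(i)] Let $\cF$ be a graph class that is closed under subgraphs, contains all edgeless graphs, and excludes $K_r$. If $\alpha\ge1$ and $p\le1/(8r\alpha)$, then every $\alpha$-approximation makes at least $n/(32r\alpha p)$ queries in expectation on some instance, even if it is adaptive.
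\item[(ii)] Let $\cF$ be the $3$-colorable graphs, $p=1/2$ and $\delta=1/\ln n$. Every non-adaptive algorithm whose output has expected size at most $n\cdot\opt_\delta$ makes $\Omega(n^2/\log^4n)$ queries in expectation on some instance.
\end{enumerate}
\end{theorem}

\subsection{Our Techniques}

\paragraph{Committing to a set in advance.}
The algorithm for Theorem~\ref{thm:main} deletes a fixed set $P$, queries all of $G-P$, and solves the remaining instance exactly. This is the algorithm of~\cite{BGP26} for vertex cover. We also use their plan of analysis: construct a good set $P$ that depends only slightly on $\Gs$, and remove the dependence by concentration. Their implementations of both steps are specific to vertex cover. The first uses the fact that all neighbors of an undeleted vertex are deleted. The second uses a theorem that the optimum fluctuates by $O(\sqrt{\opt})$, which is false in our generality. For example, let $G$ be $4$-regular, let $p=1/2$, and let $\cF$ be the graphs with at most $n$ edges. Then the mean and the standard deviation of the optimum both have order $\sqrt n$.

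\paragraph{Sampling the survivors.}
Let $U$ be the set of vertices that survive an optimal solution, and let $R$ be a random sample of $U$ at rate about $\eta$. The sample can be much larger than $\opt$, but it carries only $O(\eta\cdot\opt)$ bits of information about $\Gs$, because it differs from a sample of $V$ only at deleted vertices. We let $P$ consist of the vertices that are unlikely to survive given $R$. We prove that, apart from $O_\eps(\opt/\eta)$ exceptional pairs, any two vertices outside $P$ survive together with conditional probability $\Omega(\eps^2)$. Since $G[U]$ is sparse on average, so is $G-P$. In this sense $V\setminus P$ is an approximate container for $U$, in the spirit of Kleitman and Winston~\cite{KW82}.

The proof is a variant of the pinning arguments of Montanari~\cite{Mon08} and Raghavendra and Tan~\cite{RT12}. Revealing only members of $U$ is the negative-fields localization of Chen and Eldan~\cite{CE22}. For us, its advantage is that both the information and the number of exceptional pairs scale with $\opt$.

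\paragraph{Removing the dependence on the realization.}
By the bounded differences inequality, giving up $I$ bits of information costs $O(\sqrt{nI})$ vertices. We can therefore afford $\eta=\eps^2\opt/n$. This rate may be tiny, but $\opt$ cancels in the number of exceptional pairs, which is $O_\eps(n)$. For cut problems we need a constant rate, because we use paths through $R$ to recognize edges that need no query. There we pay for the information by slightly increasing the edge probabilities.

\paragraph{Roadmap.}
Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:analysis} analyzes it using the container theorem, which is proved in Section~\ref{sec:container}. Sections~\ref{sec:cuts} and~\ref{sec:lower} prove Theorems~\ref{thm:cuts} and~\ref{thm:lower}.

\section{The \textsc{Commit} Algorithm}\label{sec:alg}

\subsection{Notation and Terminology}

We write $e(H)$ for the number of edges of $H$, and identify a set of edges with the corresponding graph on $V$. Relative entropy $\KL(\cdot\|\cdot)$ and mutual information $I(\cdot\,;\cdot)$ use natural logarithms.

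The target $\cF$ is a family of graphs whose vertex sets are subsets of $V$. It need not be closed under isomorphism, so it may refer to terminals. We always assume that $\cF$ is \emph{hereditary}: it is nonempty and closed under deleting vertices. It is \emph{monotone} if it is also closed under deleting edges. For each graph $H$, fix a smallest set $\OPT(H)$ with $H-\OPT(H)\in\cF$, and let $\del(H)=|\OPT(H)|$. Thus $\opt=\E[\del(\Gs)]$.

\begin{claim}\label{cl:lip}
If $H$ and $H'$ differ only in edges incident to one vertex $v$, then $|\del(H)-\del(H')|\le1$.
\end{claim}
\begin{proof}
By heredity, adding $v$ to a solution for either graph gives a solution for the other.
\end{proof}

An algorithm must output a feasible set for every realization of positive probability. It is an \emph{$\alpha$-approximation} if the expected size of its output is at most $\alpha\cdot\opt$.

\subsection{Description of the algorithm}

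For $P\subseteq V$, let $\cost(P)=|P|+\E[\del(\Gs-P)]$. The algorithm takes a query budget $B$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{Algorithm:} \textsc{Commit}
\begin{enumerate}
\item Among the sets $P\subseteq V$ with $e(G-P)\le B$, choose one minimizing $\cost(P)$.
\item Query every edge of $G-P$.
\item Output $P\cup\OPT(\Gs-P)$.
\end{enumerate}
\end{minipage}}
\end{center}

For any $P$, the output is feasible and has expected size $\cost(P)$. In particular, $\cost(P)\ge\opt$.

\section{Analysis of the \textsc{Commit} Algorithm}\label{sec:analysis}

Let $m=\E[e(G-\OPT(\Gs))]$ be the expected number of \emph{base} edges that an optimal solution leaves. We prove the following bound for every hereditary target, and then estimate $m$.

\begin{theorem}\label{thm:general}
For $\eps\in(0,1/2]$ and $B=4m/\eps^2+8n/\eps^4$, \textsc{Commit} is a $(1+6\eps)$-approximation.
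\end{theorem}

\subsection{Containers and decoupling}

We first state the container theorem. The side information $F$ is needed only in Section~\ref{sec:cuts}.

\begin{theorem}\label{thm:container}
Let $X$ and $F$ be independent random variables with finite ranges. Let $U\subseteq V$ be a function of $(X,F)$, and let $k=\E|V\setminus U|$. For all $\eta>0$ and $\eps\in(0,1/2]$, there is $t\in[\eta,2\eta]$ with the following property. Form $R$ by keeping each vertex of $U$ independently with probability $1-e^{-t}$, and let
\[
P=\{v\in V:\Pr[v\in U\mid F,R]\le\eps\}.
\]
Then:
\begin{enumerate}
\item[(a)] $I(X;F,R)\le2\eta k$;
\item[(b)] $\E|P\cap U|\le2\eps k$;
\item[(c)] every graph $D$ on $V$ that is a function of $(F,R)$ satisfies
\[
\E[e(D-P)]\le\eps^{-2}\big(2\,\E[e(D[U])]+4k/\eta\big).
\]
\end{enumerate}
\end{theorem}

The next lemma is the mutual information bound of Russo and Zou~\cite{RZ16} and Xu and Raginsky~\cite{XR17}, specialized to bounded differences.

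\begin{lemma}\label{lem:decouple}
Let $X=(X_1,\dots,X_n)$ have independent coordinates, and let $R$ be jointly distributed with $X$, all with finite ranges. For each value $r$ of $R$, let $f_r$ be a function that changes by at most $1$ when one coordinate changes, and put $\bar f_r=\E[f_r(X)]$. Then
\[
\E[\bar f_R]\le\E[f_R(X)]+\sqrt{n\,I(X;R)/2}.
\]
\end{lemma}
\begin{proof}
For $\lambda>0$, the bounded differences inequality~\cite{McD89} gives $\E[e^{\lambda(\bar f_r-f_r(X))}]\le e^{\lambda^2n/8}$. Let $\mu$ be the law of $X$, and $\nu_r$ its law given $R=r$. The variational inequality $\E_\nu[g]\le\KL(\nu\|\mu)+\ln\E_\mu[e^g]$ yields
\[
\bar f_r-\E_{\nu_r}[f_r]\le\KL(\nu_r\|\mu)/\lambda+\lambda n/8 .
\]
Average over $r$ and take the infimum over $\lambda$.
\end{proof}

\subsection{Finding a good fixed set}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\opt=0$, then $m=|E|$ and $P=\varnothing$ is within budget. Otherwise, apply Theorem~\ref{thm:container} with $X=\Gs$, constant $F$, $U=V\setminus\OPT(\Gs)$ and $\eta=\eps^2\opt/n$. Here $k=\opt$, and we obtain a set $P=P(R)$. Part (c) with $D=G$ gives
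\begin{equation}\label{eq:budget}
\E[e(G-P)]\le2m/\eps^2+4n/\eps^4=B/2.
\end{equation}

Order the vertices, and let $X_i$ record the realized edges from the $i$th vertex to earlier ones. Put $f_r(\Gs)=|P(r)|+\del(\Gs-P(r))$. By Claim~\ref{cl:lip}, these functions satisfy the hypothesis of Lemma~\ref{lem:decouple}, and $\bar f_r=\cost(P(r))$. By heredity, $P\cup\OPT(\Gs)$ is feasible, so
\[
f_R(\Gs)\le\del(\Gs)+|P\cap U|.
\]
The lemma and parts (a) and (b) now give
\begin{equation}\label{eq:cost}
\E[\cost(P)]\le(1+2\eps)\opt+\sqrt{n\eta\cdot\opt}=(1+3\eps)\opt .
\end{equation}
By \eqref{eq:budget} and \eqref{eq:cost}, some outcome of $P$ satisfies
\[
\frac{e(G-P)}{B/2}+\frac{\cost(P)-\opt}{3\eps\cdot\opt}\le2 .
\]
Both terms are nonnegative. Hence this set has $e(G-P)\le B$ and $\cost(P)\le(1+6\eps)\opt$, and the set chosen by \textsc{Commit} is at least as good.
\end{proof}

\subsection{Bounding the number of surviving base edges}

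The next lemma says that a large set of base edges has many realized edges, even if it is chosen after seeing the realization.

\begin{lemma}\label{lem:select}
Let $X\subseteq E$ contain each edge independently with probability at least $p$. Let $\mathcal A$ be a fixed family of subsets of $E$, and let $A\in\mathcal A$ be random, with arbitrary dependence on $X$. Then
\[
\E|A|\le\frac2p\big(\E|A\cap X|+\ln|\mathcal A|\big).
\]
\end{lemma}
\begin{proof}
For a fixed set $A'$, we have $\E[e^{-|A'\cap X|}]\le(1-p/2)^{|A'|}\le e^{-p|A'|/2}$. Summing over $\mathcal A$ gives $\E[e^{p|A|/2-|A\cap X|}]\le|\mathcal A|$. Now apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A$ consist of the edge sets of the $2^n$ induced subgraphs of $G$, and let $A$ be the edge set of $G-\OPT(\Gs)$. At most $dn$ edges of $A$ are realized, so Lemma~\ref{lem:select} gives $m\le2(d+1)n/p$. Apply Theorem~\ref{thm:general} with $\eps/6$ in place of $\eps$.
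\end{proof}

\begin{corollary}\label{cor:factorial}
If $p\le p_e\le1-p$ for all $e$, then every hereditary $\cF$ admits a non-adaptive $(1+\eps)$-approximation with $O(\ln|\cF|/(\eps^2p)+n/\eps^4)$ queries. This is $O_\eps(n\log n/p)$ for classes with $n^{O(n)}$ labeled members, such as cluster graphs, cographs and interval graphs.
\end{corollary}
\begin{proof}
A fixed $H\in\cF$ equals $\Gs[V(H)]$ with probability at most $\exp(-p\cdot e(G[V(H)]))$. Summing over $H$ gives $\E[\exp(p\cdot e(G-\OPT(\Gs)))]\le|\cF|$. By Jensen's inequality, $m\le\ln|\cF|/p$, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{A Container Theorem for Random Vertex Sets}\label{sec:container}

We now prove Theorem~\ref{thm:container}. Give each vertex $v$ an exponential clock $\tau_v$ of rate $1$, independently of everything else, and let $R_t=\{v\in U:\tau_v\le t\}$. Define
\[
a_v(t)=\Pr[v\in U\mid F,R_t],\qquad a_{uv}(t)=\Pr[u,v\in U\mid F,R_t].
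\]
A pair of distinct vertices $\{u,v\}$ is \emph{repelling} at time $t$ if $a_{uv}(t)<a_u(t)a_v(t)/2$. Let $W(t)$ be the sum of $a_u(t)a_v(t)$ over the repelling pairs.

Revealing one member of a repelling pair roughly halves the conditional probability of the other, or does more. The next lemma shows that this cannot happen often.

\begin{lemma}\label{lem:repel}
Some $t\in[\eta,2\eta]$ satisfies $\E[W(t)]\le4k/\eta$.
\end{lemma}
\begin{proof}
Let $\varphi(x)=x\ln x$, with $\varphi(0)=0$, and let $\Phi(t)=\sum_v\E[\varphi(a_v(t))]$. We have $x-1\le\varphi(x)\le0$ on $[0,1]$, and $\sum_v\E[1-a_v(t)]=k$. Hence $-k\le\Phi(t)\le0$.

Let $t,h>0$. Given $(F,U,R_{t+h})$, the set $R_t$ is an independent sample of $R_{t+h}$ at a rate that depends only on $t$ and $h$. Therefore $a_v(t+h)=\Pr[v\in U\mid F,R_t,R_{t+h}]$, and so $\E[a_v(t+h)\mid F,R_t]=a_v(t)$. Put $\beta(y,x)=y\ln(y/x)-y+x$, with $\beta(0,x)=x$. This is the nonnegative gap at $y$ between $\varphi$ and its tangent at $x$. The linear term has mean zero, and $a_v(t)=0$ forces $a_v(t+h)=0$. Thus
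\begin{equation}\label{eq:increment}
\Phi(t+h)-\Phi(t)=\sum_v\E\big[\beta(a_v(t+h),a_v(t))\big].
\end{equation}
In particular, $\Phi$ is nondecreasing.

Condition on one of the finitely many values of $(F,R_t)$, and omit the argument $t$. Let $\{u,v\}$ be repelling. Then $a_u,a_v>0$. Also $u\notin R_t$, since otherwise $a_{uv}=a_ua_v$. Given $U$, each vertex of $U\setminus R_t$ joins the sample by time $t+h$ independently with probability $1-e^{-h}$. So the event $J_u=\{R_{t+h}=R_t\cup\{u\}\}$ satisfies
\[
\Pr[J_u]=ha_u+O(h^2),\qquad\Pr[J_u\text{ and }v\in U]=ha_{uv}+O(h^2).
\]
On $J_u$, we therefore have $a_v(t+h)=a_{uv}/a_u+O(h)$, which is below $a_v/2$ for small $h$. Since $\beta(\cdot,x)$ decreases on $[0,x]$, on this event
\[
\beta(a_v(t+h),a_v)\ge\beta(a_v/2,a_v)=\tfrac12(1-\ln2)\,a_v .
\]
The events $J_u$ are disjoint, and each repelling pair contributes to \eqref{eq:increment} in both orders. Averaging over $(F,R_t)$ gives
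\[
\liminf_{h\downarrow0}\frac{\Phi(t+h)-\Phi(t)}{h}\ge(1-\ln2)\,\E[W(t)].
\]
Being nondecreasing, $\Phi$ is differentiable almost everywhere and satisfies $\int_\eta^{2\eta}\Phi'\le k$. Choose $t\in[\eta,2\eta]$ with $\Phi'(t)\le k/\eta$, and use $1-\ln2>1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:container}]
Take $t$ from Lemma~\ref{lem:repel} and let $R=R_t$.

(a) Let $\pi$ be the law of an independent sample of all of $V$ at rate $1-e^{-t}$. Given $(X,F)$, the law of $R$ is a product measure that agrees with $\pi$ on $U$ and omits every other vertex. Its relative entropy with respect to $\pi$ is therefore $t\,|V\setminus U|$. Since $X$ and $F$ are independent,
\[
I(X;F,R)=I(X;R\mid F)\le\E\big[\KL(\mathrm{Law}(R\mid X,F)\,\|\,\pi)\big]=tk\le2\eta k .
\]

(b) For $v\in P$, we have $a_v\le\eps\le2\eps(1-a_v)$. As $P$ is a function of $(F,R)$, it follows that $\E|P\cap U|=\E\sum_{v\in P}a_v\le2\eps k$.

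(c) Every edge $uv$ of $D-P$ has $a_ua_v>\eps^2$. Splitting the edges into repelling and non-repelling ones gives
\[
\eps^2\,e(D-P)\le W(t)+2\sum_{uv\in D}a_{uv}=W(t)+2\,\E\big[e(D[U])\mid F,R\big].
\]
Take expectations and apply Lemma~\ref{lem:repel}.
\end{proof}

\section{Cut Problems}\label{sec:cuts}

Throughout this section, $\cF$ is monotone. We replace sparsity by the condition that few edges of a feasible graph impose new constraints. It is modeled on non-redundancy in constraint satisfaction~\cite{BCK20}.

\begin{definition}
Let $A$ be a graph containing both ends of an edge $e$. We say that $A$ \emph{implies} $e$ if $H+e\in\cF$ for every $H\in\cF$ that has $A$ as a subgraph. An edge $e$ of $H\in\cF$ is \emph{essential} if $H-e$ does not imply $e$. The family $\cF$ has \emph{rank at most $d$} if every $H\in\cF$ has at most $d\,|V(H)|$ essential edges.
\end{definition}

For the problems in Theorem~\ref{thm:cuts}, every essential edge is a bridge. Indeed, joining the ends of an odd path preserves bipartiteness, and joining the ends of any path preserves the connected components. These problems thus have rank at most $1$, and Theorem~\ref{thm:cuts} follows from the next result.

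\begin{theorem}\label{thm:rank}
Let $\cF$ be monotone of rank at most $d$, where $d\ge1$, and let $\eps,\delta\in(0,1)$. There is a set $Q$ of $O(dn/(\eps^4\delta^2p))$ edges such that
\[
\E\big[\del(\Gs\cup(E\setminus Q))\big]\le(1+\eps)\opt_\delta .
\]
\end{theorem}

The algorithm queries $Q$ and outputs $\OPT(\Gs\cup(E\setminus Q))$, which is feasible by monotonicity. In place of Lemma~\ref{lem:decouple}, we use an entropy form of the sprinkling inequality of Aizenman et al.~\cite{ACC83}, proved by Marton's sequential coupling~\cite{Mar86}.

\begin{lemma}\label{lem:sprinkle}
Let $\mu$ be the product measure on subsets of $E$ with probabilities $q_e=\min\{1,(1+\delta/2)p_e\}$. Suppose that $f(y)\le f(x)+|y\setminus x|$ for all $x,y\subseteq E$. Then every distribution $\nu$ on subsets of $E$ satisfies
\[
\E[f(\Gs)]\le\E_\nu[f]+\frac2\delta\,\KL(\nu\|\mu).
\]
\end{lemma}
\begin{proof}
We may assume that the relative entropy is finite. Order the edges and draw independent uniform variables $\xi_e\in[0,1]$. Generate $x\sim\nu$ by including $e$ when $\xi_e\le z_e$, where $z_e$ is its conditional probability given the earlier decisions. Include $e$ in $y$ when $\xi_e\le p_e$. Then $y$ has the law of $\Gs$, and $\E|y\setminus x|=\sum_e\E[(p_e-z_e)_+]$.

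If $q_e=1$, then $z_e=1$ almost surely, and $e$ contributes nothing. Otherwise, whenever $z_e<p_e$, the binary relative entropy satisfies
\[
\KL(z_e\|q_e)\ge\frac{(q_e-z_e)^2}{2q_e}\ge\frac{4(q_e-p_e)(p_e-z_e)}{2q_e}\ge\frac\delta2\,(p_e-z_e).
\]
The chain rule gives $\sum_e\E[\KL(z_e\|q_e)]=\KL(\nu\|\mu)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
It suffices to obtain the factor $1+O(\eps)$ for $\eps\le1/2$. Draw $X\sim\mu$, and independently draw $F\subseteq E$ by including each edge $e$ independently with probability $\delta p_e/2$. Let $G'=X\cup F$ and $U=V\setminus\OPT(G')$. Since $\Pr[e\in G']\le\min\{1,(1+\delta)p_e\}$, monotonicity gives $k:=\E|V\setminus U|\le\opt_\delta$.

Apply Theorem~\ref{thm:container} with $\eta=\eps\delta/4$ to obtain $R$ and $P$. The sampling rate $s=1-e^{-t}$ is at least $\eta/2$. For a base edge $e=uv$, put
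\[
F_e=(F-e)[R\cup\{u,v\}].
\]
Let $D$ consist of the base edges $e$ that are not implied by $F_e$, and let $Q$ be the edge set of $D-P$. Both are functions of $(F,R)$.

\paragraph{Bounding the number of queries.}
Condition on $G'$, which fixes $U$. The edges of $G'$ then lie in $F$ independently, each with probability at least $\delta/4$, and independently of $R$. We count as in the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}. For an edge $e=uv$ of $G'[U]$, the event $e\in D$ depends only on $F-e$ and $R\setminus\{u,v\}$. It is therefore independent of the event $\{e\in F,\ u,v\in R\}$, which has probability at least $\delta s^2/4$. When both events occur, $e$ is essential in the graph $F[R]$, which lies in $\cF$ because it is a subgraph of $G'[U]$. Hence
\[
\frac{\delta s^2}{4}\,\E\big[e((D\cap G')[U])\big]\le d\,\E|R|\le dsn,
\]
and so $\E[e((D\cap X)[U])]\le8dn/(\delta\eta)$.

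Now condition on $F$ instead. This leaves the law of $X$ unchanged, and $D[U]$ is one of at most $3^n$ graphs, indexed by the pairs $R\subseteq U\subseteq V$. Applying Lemma~\ref{lem:select} and averaging over $F$ gives
\[
\E[e(D[U])]\le\frac2p\Big(\frac{8dn}{\delta\eta}+n\ln3\Big)\le\frac{20dn}{\delta\eta p}.
\]
By Theorem~\ref{thm:container}(c) and $k\le n$, we get $\E|Q|\le B_0:=44dn/(\eps^2\delta\eta p)$.

\paragraph{Bounding the cost.}
Let $f_Q(x)=\del(x\cup(E\setminus Q))$. By monotonicity and Claim~\ref{cl:lip}, this function satisfies the hypothesis of Lemma~\ref{lem:sprinkle}. The graph $G'[U]\in\cF$ contains $F_e$ for every base edge $e$ inside $U$. We may therefore add to it, one at a time, all base edges inside $U$ that are not in $D$, and remain in $\cF$. The resulting graph contains $(X\cup(E\setminus Q))[U\setminus P]$. Thus
\[
f_Q(X)\le|V\setminus U|+|P\cap U|.
\]
For fixed $Q$, write $c(Q)=\E[f_Q(\Gs)]$. Apply Lemma~\ref{lem:sprinkle} with $\nu$ the law of $X$ given $(F,R)$, and average. Parts (a) and (b) of Theorem~\ref{thm:container} give
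\[
\E[c(Q)]\le\E[f_Q(X)]+\frac2\delta\,I(X;F,R)\le(1+2\eps)k+\frac{4\eta k}{\delta}=(1+3\eps)k .
\]
By Markov's inequality, $|Q|\le B_0/\eps$ with probability at least $1-\eps$. Some such outcome has $c(Q)\le(1+3\eps)k/(1-\eps)$. Finally, $B_0/\eps=O(dn/(\eps^4\delta^2p))$.
\end{proof}

\begin{remark}[Most values of $p$]\label{rem:most}
Let all edges have probability $p$, and write $\opt(p)$ for the optimum. Suppose that $p_0\le1/4$ and $\opt(p_0)\ge1$, and take $p=2^\xi p_0$ with $\xi$ uniform in $[0,1]$. On $[p_0,4p_0]$, the function $\ln\opt(\cdot)$ is nondecreasing with values in $[0,\ln n]$. Hence
\[
\E_\xi\Big[\ln\frac{\opt((1+\delta)p)}{\opt(p)}\Big]\le\log_2(1+\delta)\ln n\le2\delta\ln n .
\]
Take $\delta=\eps^2/(2\ln n)$. With probability at least $1-\eps$ over $p$, we have $\opt_\delta\le e^\eps\opt$. For these values of $p$, Theorem~\ref{thm:cuts} gives a $(1+O(\eps))$-approximation with $O(n\log^2n/(\eps^8p))$ queries.
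\end{remark}

\section{Lower Bounds}\label{sec:lower}

In both parts, an algorithm that has queried $Q$ must output a solution for $\Gs\cup(E\setminus Q)$. This is because that graph is a realization of positive probability that gives the same answers.

\subsection{The linear bound}

This part extends the lower bound of~\cite{BBD22} for vertex cover.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $s=\lfloor1/(2\alpha p)\rfloor$, so that $s\ge4r$ and $s\ge1/(4\alpha p)$. Let $G$ consist of $n/s$ disjoint copies of $K_s$. Deleting one end of each realized edge shows that $\opt\le nsp/2\le n/(4\alpha)$. So the set $U$ of vertices kept by an $\alpha$-approximation has $\E|U|\ge3n/4$.

The set $U$ contains no $K_r$ of unqueried edges. Hence the graph $Q[U]$ has independence number at most $rn/s$, and Tur\'an's theorem gives $2|Q|+n\ge|U|^2s/(rn)$. By Jensen's inequality and $s\ge4r$,
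\[
2\,\E|Q|\ge\frac{9ns}{16r}-\frac{ns}{4r}\ge\frac{ns}{4r}\ge\frac{n}{16r\alpha p}.\qedhere
\]
\end{proof}

\subsection{Deletion to 3-colorable graphs}

We adapt Dirac's dense color-critical graphs~\cite{Dir52}, which join two odd cycles. In our version, a single missing edge between the two sides permits a coloring, but only a few random edges can play this role.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
A \emph{gadget} between $u$ and $v$ has three new vertices $a,b,c$ and the six edges $ua,ub,ab,ac,bc,cv$. If all six are present, a $3$-coloring of $\{u,v\}$ extends to the gadget exactly when $u$ and $v$ have different colors. If any edge is missing, every $3$-coloring of $\{u,v\}$ extends. A \emph{$j$-link} consists of $j$ parallel gadgets, and is \emph{active} if one of them is fully realized. It is inactive with probability $(63/64)^j$.

\paragraph{The instance.}
Let $N$ be large and odd, and let $L=C\ln N$ for a large constant $C$. A \emph{strong link} is a $\lceil128\ln N\rceil$-link. A \emph{weak link} is a $j$-link for the largest $j$ with $\theta:=(63/64)^j\ge L/N$. Thus $\theta\le2L/N$ and $j\le64\ln N$.

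Join three vertices $t_1,t_2,t_3$ pairwise by strong links. For each $\sigma\in\{2,3\}$ and $i\in\mathbb Z_N$, create vertices $z_i^\sigma,w_i^\sigma,x_i^\sigma$ and the strong links
\[
z_i^\sigma z_{i+1}^\sigma,\quad z_i^\sigma w_i^\sigma,\quad w_i^\sigma x_i^\sigma,\quad w_i^\sigma t_\sigma,\quad x_i^\sigma t_\sigma .
\]
Join $x_i^\sigma$ to $t_1$ by a weak link, and call $x_i^\sigma$ \emph{free} if this link is inactive. Finally, add all $N^2$ \emph{cross edges} $x_i^2x_{i'}^3$ as single edges. The graph has $n=\Theta(N\log N)$ vertices.

\paragraph{Bounding the optimum.}
Choose one index $i_\sigma$ on each side, and give $t_1,t_2,t_3$ the colors $1,2,3$. Color the path formed by the vertices $z_i^\sigma$ with $i\ne i_\sigma$ alternately with $2$ and $3$. Color every $w_i^\sigma$ with $1$ and every $x_i^\sigma$ with $5-\sigma$. This shows that deleting the two vertices $z_{i_\sigma}^\sigma$ always suffices.

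Suppose that both vertices $x_{i_\sigma}^\sigma$ are free and the cross edge between them is missing. Then no deletion is needed: on each side, give $z_{i_\sigma}^\sigma$ and $x_{i_\sigma}^\sigma$ the color $1$, and $w_{i_\sigma}^\sigma$ the color $5-\sigma$.

At edge probability $(1+\delta)/2$, the vertices $x_i^\sigma$ are free independently, each with probability at least $\theta(1-\delta)^j\ge\gamma L/N$ for an absolute constant $\gamma>0$. By the Chernoff bound, both sides have at least $\gamma L/2$ free vertices except with probability $2e^{-\gamma L/8}$. In that case, all cross edges between free vertices are present with probability at most $(3/4)^{\gamma^2L^2/4}$. For large $C$, it follows that $\opt_\delta\le N^{-2}$. Hence $n\cdot\opt_\delta\le1/4$, and the algorithm outputs the empty set with probability at least $3/4$.

\paragraph{Bounding the number of queries.}
Return to edge probability $1/2$. Each of the $10N+3$ strong links is inactive with probability at most $N^{-2}$. So with probability at least $1/2$, all strong links are active and $\Gs\cup(E\setminus Q)$ has a proper $3$-coloring. Name its colors after $t_1,t_2,t_3$.

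On each side, the odd cycle forces some $z_i^\sigma$ to have color $1$. Then $w_i^\sigma$ has color $5-\sigma$, so $x_i^\sigma$ has color $1$ and must be free. The cross edge between these two vertices is absent from $\Gs\cup(E\setminus Q)$, so it belongs to $Q$. Thus $Q$ contains a cross edge with two free ends with probability at least $1/2$.

Since $Q$ is independent of $\Gs$, this probability is at most $\theta^2\,\E|Q|$. Therefore $\E|Q|\ge N^2/(8L^2)=\Omega(n^2/\log^4n)$.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:main} and~\ref{thm:lower}(i) settle the dependence on $n$ and $p$ for feedback vertex set and for the other sparse deletion problems above. The best dependence on $\eps$ is left open. For odd cycle transversal and multicut, we have not shown that near-linearly many non-adaptive queries give a $(1+\eps)$-approximation at every value of $p$. Our argument leaves out the values at which the optimum grows sharply, as it can near a percolation threshold.

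\begin{thebibliography}{99}\small
\bibitem{ACC83} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and L. Russo. On a sharp transition from area law to perimeter law in a system of random surfaces. \emph{Comm. Math. Phys.}, 1983.
\bibitem{ABGR25} A. Azarmehr, S. Behnezhad, A. Ghafari and R. Rubinfeld. Stochastic matching via in-n-out local computation algorithms. \emph{STOC}, 2025.
\bibitem{BBD22} S. Behnezhad, A. Blum and M. Derakhshan. Stochastic vertex cover with few queries. \emph{SODA}, 2022.
\bibitem{BCK20} C. Bessiere, C. Carbonnel and G. Katsirelos. Chain length and CSPs learnable with few queries. \emph{AAAI}, 2020.
\bibitem{BDH15} A. Blum, J. Dickerson, N. Haghtalab, A. Procaccia, T. Sandholm and A. Sharma. Ignorance is almost bliss: near-optimal stochastic matching with few queries. \emph{EC}, 2015.
\bibitem{BGP26} J. van den Brand, I. L. G{\o}rtz, C. Pabbaraju, D. Panigrahi, C. Stein, M. Stouras, O. Svensson and A. Vakilian. An optimal algorithm for stochastic vertex cover. arXiv:2603.27795, 2026.
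\bibitem{CE22} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
\bibitem{DDH23} M. Derakhshan, N. Durvasula and N. Haghtalab. Stochastic minimum vertex cover in general graphs: a $3/2$-approximation. \emph{STOC}, 2023.
\bibitem{DSX25} M. Derakhshan, M. Saneian and Z. Xun. Query complexity of stochastic minimum vertex cover. \emph{ITCS}, 2025.
\bibitem{Dir52} G. A. Dirac. A property of $4$-chromatic graphs and some remarks on critical graphs. \emph{J. London Math. Soc.}, 1952.
\bibitem{GV06} M. Goemans and J. Vondr\'ak. Covering minimum spanning trees of random subgraphs. \emph{Random Structures Algorithms}, 2006.
\bibitem{KKT95} D. Karger, P. Klein and R. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM}, 1995.
\bibitem{KW82} D. Kleitman and K. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.}, 1982.
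\bibitem{Mar86} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 1986.
\bibitem{McD89} C. McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem{Mon08} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications}, 2008.
\bibitem{RT12} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem{RZ16} D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}, 2016.
\bibitem{WSM26} \emph{Settling the query complexity of weighted stochastic matching}. arXiv:2612.26918, 2026.
\bibitem{Von07} J. Vondr\'ak. Shortest-path metric approximation for random subgraphs. \emph{Random Structures Algorithms}, 2007.
\bibitem{XR17} A. Xu and M. Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. \emph{NeurIPS}, 2017.
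\end{thebibliography}

\end{document}
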